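# NONLINEAR INSTABILITY OF THE π-MODE IN THE FERMI-PASTA-ULAM α-CHAIN BELOW THE PARAMETRIC THRESHOLD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chechin, Novikova and Abramenko [Physica D **166** (2002) 208] found that the π-mode of the FPU-α chain is stable up to the amplitude $0.303/\alpha$, independently of the number $N$ of particles. This result, like its later confirmations, concerns the linearized equations. In the present paper we prove that the threshold of the full nonlinear problem tends to zero as $N\to\infty$. At every amplitude below the linear threshold, the π-mode carries an explosive resonant triad of Floquet waves. The triad generates an exact solution of the infinite chain which leaves the π-mode as $1/|t|$. Consequently, a perturbation of size $O(1/N)$ per particle produces a deviation independent of $N$ in time $O(N)$. We also prove that every interval of linearly stable amplitudes contains an orbitally unstable amplitude for each sufficiently large even $N$.

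## 1. Introduction

The Fermi-Pasta-Ulam α-chain [1] consists of unit masses joined by springs with tension $r+\alpha r^2$, where $r$ is the elongation. We rescale the displacements $x_n$ so that $\alpha=1$. In the variables $r_n=x_{n+1}-x_n$, $p_n=\dot x_n$ the equations of motion are
$$\dot r=\nabla_+p,\qquad \dot p=\nabla_-(r+r^2),\tag{1}$$
where $(\nabla_+f)_n=f_{n+1}-f_n$ and $(\nabla_-f)_n=f_n-f_{n-1}$. We consider the infinite chain, and periodic chains with even $N$ and $\sum r_n=\sum p_n=0$. They possess the exact solution
$$r_n=b\cos\theta,\qquad p_n=b\sin\theta,\qquad \theta=2t+\pi n .\tag{2}$$
This is the π-mode, or the one-dimensional bush $B[2a]$ in the terminology of [2]. The normalized amplitude $A$ of [2] is related to $b$ by $b=2|\alpha A|/\sqrt N$.

For the hard FPU-β chain the stability threshold of the π-mode vanishes as $N\to\infty$ [3]. The α-chain was found to behave differently. Sandusky and Page [4] located its threshold between $b/2=0.302$ and $0.303$. Chechin, Novikova and Abramenko [2] computed the value $0.30292$ and observed that it is the same, within their accuracy, for all $N$ and all perturbing modes. Further Floquet studies can be found in [5–7]. On this basis the π-mode of the α-chain is regarded as stable at low energy density even in the thermodynamic limit [8].

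Two points should be noted in connection with these results.

- The thresholds are those of the linearized equations. In a Hamiltonian system, linear stability does not imply stability.
- Near the π-mode there are waves of both signs of energy, and their frequencies fill intervals as $N\to\infty$. Resonances between them cannot be avoided.

Let us explain the two notions needed to state our results.

*Explosive triads.* If three waves of positive and negative energy are in a suitable resonance, all three can grow together. Their amplitudes then behave as $1/|t|$, with no exponential stage. This mechanism goes back to Cherry [9] and is well known in plasma physics [10] and celestial mechanics [11].

*Local distance.* A slow spatial variation of the phase of (2) should not count as a loss of stability. We therefore measure the deviation from the π-mode by
$$d(t)=\sup_n\ \min_{|\rho|\le b}\ \max_{i=0,1,2}\ |r_{n+i}(t)-(-1)^i\rho| ,$$
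which allows a separate phase at every place in the chain.

Put $B=b^2$ and
$$b_c=\Big(2-\tfrac23\sqrt6\Big)^{1/2},\qquad b_c/2=0.302905\ldots$$
We verify in Sec. 2 that for $b<b_c$ the π-mode is linearly stable for every even $N$. Nevertheless, the following statements hold.

**Theorem 1.** *Let $b>0$, $b\ne b_c$. The infinite chain has a solution on a half-line $t\le t_*<0$ which differs from (2) by at most $C/|t|$, uniformly in $n$, and for which $r_{n+2}-r_n$ does not vanish identically.*

**Theorem 2.** *Let $b>0$, $b\ne b_c$. There are $\delta,C>0$, depending only on $b$, with the following property. Let $\eta>0$ be sufficiently small, and let $N\ge C/\eta$ be even or $N=\infty$. Then one can change the initial data of (2) by at most $\eta$, on at most $C/\eta$ sites, so that $d(t)\ge\delta$ at some time $0\le t\le C/\eta$.*

In particular, one may take $\eta$ of order $1/N$. The perturbation has $\ell^2$ norm $O(\sqrt\eta)$, so the π-mode of the infinite chain is unstable even under perturbations that are small in $\ell^2$.

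**Theorem 3.** *Let $\mathcal I\subset(0,b_c)$ be an open interval. For every sufficiently large even $N$ there is $b\in\mathcal I$ at which the π-mode of the $N$-particle chain is linearly stable but orbitally unstable in the sense of Lyapunov.*

No smallness of $b$ is assumed. For $b>b_c$ the instability is the usual exponential one, so the new content is the range $0<b<b_c$.

At small amplitude our triad is a five-wave process in which two π-phonons turn into three other phonons. Five-wave resonances of the weakly nonlinear chain were studied in [12]. Several tools are borrowed:

- series in $1/t$ and $\ln|t|$, from Kozlov and Furta [13];
- high-order approximate solutions in instability proofs, as in Grenier [14];
- separation of a phase modulation, as in [15];
- a propagation estimate of the type given in [16].

Section 2 treats the linearized problem. In Sec. 3 we find the triad and compute its coupling coefficient. The theorems are proved in Sec. 4.

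## 2. Floquet waves near the π-mode

### 2.1 Equations for the perturbation

The deviation $W=(w,q)$ of $(r,p)$ from (2) satisfies
$$\dot W=A_0W+\mathcal N(W,W),\tag{3}$$
$$A_0W=\big(\nabla_+q,\ \nabla_-[(1+2b\cos\theta)w]\big),\qquad \mathcal N(W,W')=\big(0,\nabla_-(ww')\big).$$
The linearized equation $\dot W=A_0W$ has the solution $Z_0=2b(-\sin\theta,\cos\theta)$, the time derivative of (2).

The substitution $W_n=e^{2ikn}(X_0+(-1)^nX_1)$, with $X_i=(w_i,q_i)$, reduces the linearized equation to a four-dimensional system, which we call the block $k$. Let $M(k)$ be its flow over $[0,\pi/2]$ followed by $X_1\to-X_1$. This matrix is entire in $k$, and $M(k)^2$ is the monodromy matrix. An eigenvalue $e^{i\pi\mu}$ of $M(k)$ corresponds to a *Floquet wave*
$$W=e^{2i(kn+\mu t)}\big(U(\theta),Q(\theta)\big),\qquad U=\sum_m U_me^{im\theta},\quad Q=\sum_m Q_me^{im\theta}.$$
Put $s=\sin k$, $c=\cos k$ and $s_m=\sin(k+m\pi/2)$. For $k\notin\frac\pi2\mathbb Z$ the equations for the wave are
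$$(LU)_m\equiv D_mU_m-b(U_{m-1}+U_{m+1})=0,\qquad D_m=\frac{(\mu+m)^2}{s_m^2}-1,\tag{4}$$
$$Q_m=(\mu+m)\,e^{-i(k+m\pi/2)}\,U_m/s_m .\tag{5}$$

### 2.2 Long waves

Let $s$ be small and $\mu=vs$, with $v$ in a compact subset of $\mathbb C\setminus\{0\}$. We call $x=1/v$ the slowness and normalize $U_0=1$.

For $|m|\ge2$ we have $D_m^{-1}=O(m^{-2})$, and $D_m^{-1}=O(s^2m^{-2})$ if $m$ is even. Every second iteration of $U_m=bD_m^{-1}(U_{m-1}+U_{m+1})$ therefore gains a factor $s^2$. Thus, for any $b$, the equations with $|m|\ge 2$ are solved by a convergent series, analytic in $\mu$ and $s^2$:
$$U_{\pm2}=\frac{bs^2}{4}\big(1\mp\mu+O(s^2)\big)U_{\pm1},\qquad U_{\pm3}=O(s^2)U_{\pm1},$$
$$\sum_{\pm m\ge4}|mU_m|=O(s^4)|U_{\pm1}|.$$
The equations with $m=\pm1$ become $(D_{\rm e}\pm D_{\rm o})U_{\pm1}=b$, where $D_{\rm e}$ is even and $D_{\rm o}$ is odd in $\mu$:
$$D_{\rm e}=\mu^2\big[1+(1-\tfrac B4)x^2+O(s^2)\big],\qquad D_{\rm o}=2\mu\big[1+(1+\tfrac B8)x^2\mu^2+O(s^4)\big].$$
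Write
$$U=1+g\cos\theta+if\sin\theta+\tilde g\cos2\theta+i\tilde f\sin2\theta+\dots$$
Then $g=2bD_{\rm e}/(D_{\rm e}^2-D_{\rm o}^2)$ and $f=2bD_{\rm o}/(D_{\rm o}^2-D_{\rm e}^2)$, and we obtain
$$\begin{aligned}g&=-\tfrac b2\big[1+(1-\tfrac B4)x^2\big]+O(s^2),& f&=\frac b\mu+b\mu\Big[\frac{g^2}{B}-(1+\tfrac B8)x^2\Big]+O(s^3),\\ \tilde g&=\tfrac b4x^2\mu^2(g-b)+O(s^4),&\tilde f&=\tfrac B4x^2\mu+O(s^3).\end{aligned}\tag{6}$$
Moreover, $U_{\pm3}=O(s)$, and the higher harmonics are $O(s^3)$.

The remaining equation, $m=0$, is the dispersion relation
$$\mathcal F(v,s)\equiv v^2-1-bg=\frac{P(v^2)}{v^2}+O(s^2)=0,\tag{7}$$
$$P(z)=z^2-\big(1-\tfrac B2\big)z+\tfrac B2\big(1-\tfrac B4\big).$$
The function $\mathcal F$ is analytic and even in each of $v$ and $s$. The discriminant of $P$ is $1-3B+\frac34B^2$, and its smaller zero is $b_c^2<0.37$.

*The case $b>b_c$.* Either the discriminant is negative, or $B>2$ and $P$ has a negative root. In both cases $P(v^2)$ has a nonreal zero $v$. By Hurwitz's theorem this zero persists for small $s$, so there are exponentially growing long waves.

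*The case $0<b<b_c$.* The roots of $P$ are $v_\pm^2$ with $0<v_-<v_+<1$. For small $k$ there are four Floquet waves with real coefficients $U_m$ and exponents $\pm\mu_+(k)$, $\pm\mu_-(k)$. Here $\mu_\pm(k)=v_\pm k+O(k^3)$ are odd analytic functions.

From now until Sec. 4.2 we assume $0<b<b_c$.

### 2.3 Waves of arbitrary length

**Proposition 1.** *For $0<k<\pi/2$ the matrix $M(k)$ is diagonalizable, with eigenvalues on the unit circle. Its powers are bounded uniformly on compact sets of $k$.*

For $k=0$ the condition of zero means leaves only a harmonic oscillator. Proposition 1 therefore gives linear stability for every even $N$.

*Proof.* We split the block into two invariant planes and show that the motion in each is elliptic.

**Step 1: a commuting operator.** The vector $\xi=(w_0/s,\,w_1/c)$ satisfies
$$\ddot\xi+(2+H)\xi=0,\qquad H=H_z\sigma_z+H_x\sigma_x,\quad H_z=-2\cos2k,\quad H_x=2h\cos2t .\tag{8}$$
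Here $h=2b\sin 2k$, and $\sigma_z,\sigma_x$ are the Pauli matrices. Let $J=\sigma_z\sigma_x$, so that $J^2=-1$ and $J$ anticommutes with $\sigma_z,\sigma_x$. Suppose that a scalar $\varphi(t)$ and a matrix $\Phi=\Phi_z\sigma_z+\Phi_x\sigma_x$ satisfy
$$\dot\Phi=\varphi H,\qquad \dddot\varphi+8\dot\varphi+4(H_z\Phi_z+H_x\Phi_x)=0.\tag{9}$$
Substitution shows that $\xi\mapsto(J\Phi-\frac12\dot\varphi J)\xi+\varphi J\dot\xi$ maps solutions of (8) to solutions. On $(\xi,\dot\xi)$ this map acts as
$$S=\begin{pmatrix}J\Phi-\frac12\dot\varphi J&\varphi J\\-(\frac12\ddot\varphi+2\varphi)J&J\Phi+\frac12\dot\varphi J\end{pmatrix}.$$
The matrix $S$ is traceless and self-adjoint with respect to the symplectic form. Its square is the scalar
$$I=\Phi_z^2+\Phi_x^2-\tfrac14\dot\varphi^2+\tfrac12\varphi\ddot\varphi+2\varphi^2,$$
which is constant in time by (9).

**Step 2: a periodic solution of (9).** Put $\zeta=\sin^22k$, so that $h^2=4B\zeta$, and take
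$$\varphi=\sum_{j\ \rm odd}\varphi_j\sin2jt,\qquad \Phi_z=-H_z\sum_{j\ \rm odd}\frac{\varphi_j}{2j}\cos2jt,\qquad \Phi_x=\sum_{l\ \rm even}\phi_l\cos2lt .$$
Here $j\ge1$, $l\ge0$, $\varphi_j=(-1)^{(j-1)/2}y_j$ and $y_1=1$. The first equation of (9) gives $\phi_l=-h(\varphi_{l-1}+\varphi_{l+1})/(2l)$ for $l\ge2$. The second gives $\phi_0=-\zeta/h-\phi_2/2$ and, for $j\ge3$,
$$\frac{(j^2-1)^2-\zeta}{j}\,y_j+B\zeta\Big[\frac{y_j-y_{j-2}}{j-1}+\frac{y_j-y_{j+2}}{j+1}\Big]=0 .$$
For the ratios $\rho_j=y_j/y_{j-2}$ this reads
$$\rho_j=\frac{B\zeta}{j-1}\Big[\frac{(j^2-1)^2-\zeta}{j}+\frac{B\zeta}{j-1}+\frac{B\zeta(1-\rho_{j+2})}{j+1}\Big]^{-1}.$$
The right-hand side is a contraction on sequences with values in $[0,1]$. Its fixed point depends continuously on $(b,k)$ and satisfies $0<y_3\le B\zeta/42$ and $\rho_j<10^{-3}$ for $j\ge5$. By the parities of the chosen harmonics, $S(0)$ commutes with $M(k)$.

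**Step 3: the sign of $I$.** Averaging $I$ over time gives
$$I=\phi_0^2+\frac12\sum_{l\ge2}\phi_l^2+\sum_j y_j^2\Big[\frac{1-\zeta}{2j^2}+1-\frac32j^2\Big].$$
The term $j=1$ equals $-\zeta/2$, and the terms $j\ge3$ sum to at least $-12.6\,y_3^2$. Since $\phi_2=-h(1-y_3)/4$, we have
$$\phi_0^2+\tfrac12\phi_2^2=\zeta\Big[\frac1{4B}-\frac{1-y_3}4+\frac{3B}{16}(1-y_3)^2\Big].$$
Using $12.6\,y_3/\zeta\le0.3B$ and $B<0.37$, we find
$$\frac I\zeta\ \ge\ \frac{1-3B+\frac34B^2}{4B}+y_3\Big(\frac14-0.675B\Big)>0 .$$
Hence the eigenspaces of $S(0)$ for $\pm\sqrt I$ are two symplectic planes. They are invariant under $M(k)$ and depend continuously on $(b,k)$. On each of them $M(k)$ has determinant 1.

**Step 4: the multipliers $\pm1$ do not occur.** Let $U$ be a real solution of (4) with $\mu=0$. Then $D_0=-1$, $D_{\pm1}=s^2/c^2$, $D_{\pm2}=(c^2+3)/s^2$, and $D_m\ge8$ for $|m|\ge3$. We use
$$2|U_1U_2|\le\frac{s^2}{c^2}U_1^2+\frac{c^2}{s^2}U_2^2,\qquad 2|U_mU_{m+1}|\le U_m^2+U_{m+1}^2\quad(m\ge2).$$
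Since $b<1$, the form $\sum_{m\ge1}(D_mU_m^2-2bU_mU_{m+1})$ is positive definite. By (4) it equals $bU_0U_1$. The analogous form for $m\le-1$ equals $bU_0U_{-1}$. Their sum is $-U_0^2$ by the equation $m=0$, so $U=0$. The case $\mu=1$ reduces to this one by $k\to\pi/2-k$.

Thus the traces of $M(k)$ on the two planes never equal $\pm2$. As $b\to0$, the eigenvalues tend to the nonreal numbers $e^{\pm i\pi s}$ and $-e^{\pm i\pi c}$. By continuity both traces lie in $(-2,2)$ for all $0<b<b_c$, which proves the proposition. ∎

### 2.4 A uniform estimate modulo the phase

The bound of Proposition 1 is not uniform as $k\to0$, because a mean strain changes the frequency of the π-mode. We now show that this is the only source of growth.

Let $\mathcal A$ be the Banach algebra of sequences $u_n=\sum_\kappa\hat u(\kappa)e^{i\kappa n}$, where the sum is countable, with norm $\|u\|=\sum|\hat u(\kappa)|\ge\sup_n|u_n|$. Let $\chi$ be the projection onto $|\kappa|<2k_0$, with $k_0>0$ small and fixed.

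**Proposition 2.** *Let $\dot W=A_0W$ in $\mathcal A^2$, and put $\psi(t)=\int_{t_0}^t\chi w\,dt'$. Then, for all $t$ and $t_0$,*
$$\|W-\psi Z_0\|+\|\nabla_+\psi\|+\|\dot\psi\|\le C\|W(t_0)\| .$$

*Proof.* It is enough to give a uniform bound in each block $|k|\le\pi/4$. For $|k|\ge k_0$ we have $\psi=0$, and Proposition 1 applies.

Let $0<|k|<k_0$. By (5) and (6), the values of $(w_0,q_0,w_1,sq_1)$ at $t=0$ for the four Floquet waves tend, as $k\to0$, to
$$\Big(1,\ v+\frac{B}{2v},\ \frac{v^2-1}{b},\ -\frac{ib}{v}\Big),\qquad v=\pm v_\pm .$$
A fixed invertible linear map turns these vectors into $(1,v,v^2,v^{-1})$, so they are independent. Hence $W$ is a combination of the four waves with coefficients $c_j=O(\|W(t_0)\|)$. For general $t_0$ one first propagates to the nearest multiple of $\pi$.

Equations (5) and (6) also give $(U,Q)=Z_0/(2i\mu)+O(1)$. Therefore
$$W=\psi_*Z_0+O(\|W(t_0)\|),\qquad \psi_*=e^{2ikn}\sum_jc_j\frac{e^{2i\mu_jt}}{2i\mu_j}.$$
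At $t=t_0$ this shows that $\psi_*(t_0)=O(\|W(t_0)\|)$.

The function $\chi w$ contains only the even harmonics $U_m$, and it is bounded. The harmonic $m=0$ integrates to $\psi_*(t)-\psi_*(t_0)$, while the others have bounded integrals. Hence $\psi-\psi_*$ is bounded. Finally, $\nabla_+\psi_*$ is bounded because $k/\mu_j$ is. The case $k=0$ follows by continuity in $k$ at fixed $t,t_0$. ∎

## 3. Explosive resonance of Floquet waves

### 3.1 The resonant triad

Consider three waves with $e_j=(k_j,\mu_j)$, where
$$\mu_1=\mu_+(k_1),\qquad\mu_2=\mu_-(k_2),\qquad\mu_3=-\mu_-(k_3),\qquad e_1+e_2+e_3=0.\tag{10}$$
By the implicit function theorem, these equations have a solution analytic in $k_1=\varepsilon$. Up to $O(\varepsilon^3)$,
$$e_1=\varepsilon(1,v_+),\qquad e_2=-\varepsilon\frac{v_++v_-}{2v_-}(1,v_-),\qquad e_3=\varepsilon\frac{v_+-v_-}{2v_-}(1,-v_-).\tag{11}$$
We take $\varepsilon>0$ small. The interaction is governed by the numbers
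$$\Omega_j=\sum_m\frac{\mu_j+m}{s_m^2}\,\big(U^{(j)}_m\big)^2,\qquad \Gamma=\big\langle U^{(1)}U^{(2)}U^{(3)}\big\rangle .$$
Here $s_m$ is evaluated at $k_j$, and the brackets denote the average over $\theta$.

The profile $U$ of Sec. 2.2 satisfies $(LU)_m=\mathcal F\delta_{m0}$. Differentiate this identity in $\mu$ and pair it with $U$. At a root of $\mathcal F$ this gives $\Omega=\frac12\partial_\mu\mathcal F$, and by (7)
$$\Omega=\frac{P'(v^2)}{\mu}\big(1+O(\varepsilon^2)\big),\qquad P'(v_\pm^2)=\pm(v_+^2-v_-^2).\tag{12}$$
Since $\mu_1>0$ and $\mu_2,\mu_3<0$, *all three numbers $\Omega_j$ are positive.* This is the sign condition for an explosive triad.

### 3.2 The coupling coefficient

We compute the limit of $\Gamma$ for any long-wave triad with limiting slownesses $x_1=x$ and $x_2=-x_3=y$. Here $x^{-2}$ and $y^{-2}$ are the two roots of $P$, in either order. The resonance conditions give, in the limit,
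$$\mu_1:\mu_2:\mu_3=2y:-(y+x):(x-y).$$
Below, $\{i,j,l\}=\{1,2,3\}$. Averaging the product of the expansions (6), we find
$$\Gamma=1+\frac12\sum_{i<j}g_ig_j-\frac12\sum_{i<j}f_if_j+\frac14\sum_l\big[\tilde g_lf_if_j-\tilde f_l(f_ig_j+f_jg_i)\big]+O(\varepsilon).\tag{13}$$
The singular part of $\sum f_if_j$ is $B(\mu_1+\mu_2+\mu_3)/(\mu_1\mu_2\mu_3)$, which vanishes exactly.

Let $g$ denote the limit of $g_1$, let $G$ be the common limit of $g_2$ and $g_3$, and put $\lambda_l=\mu_l^2/(\mu_i\mu_j)$. In the limit we have
$$\lambda_1=\frac{4y^2}{y^2-x^2},\qquad\sum_l\lambda_l=3,\qquad\sum_l\lambda_lx_l^2=-y^2,$$
$$\frac{\mu_2}{\mu_3}+\frac{\mu_3}{\mu_2}=\lambda_1-2,\qquad \lambda_1(g-G)=-4G-2b,$$
the last identity following from (6).

The first sum in (13), with its prefactor, tends to $gG+\frac12G^2$. The second tends to
$$\frac12\sum_l\lambda_l\big[g_l^2-B(1+\tfrac B8)x_l^2\big]=-\tfrac12G^2-2gG-b(g+G)+\tfrac B2\big(1+\tfrac B8\big)y^2 .$$
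The third tends to $Bb/16$ times
$$\begin{aligned}\sum_lx_l^2\Big[\lambda_l(g_l-b)-\mu_l\Big(\frac{g_j}{\mu_i}+\frac{g_i}{\mu_j}\Big)\Big]&=by^2+\lambda_1(x^2-y^2)(g+G)+4y^2G+2y^2g\\&=y^2(b-2g).\end{aligned}$$
By (7), $bg=x^{-2}-1$ and $bG=y^{-2}-1$. The coefficients of $P$ then give
$$b(g+G)=-1-\tfrac B2,\qquad gG=1-\tfrac B8,\qquad bg=-\tfrac B2-y^{-2}.$$
Adding the contributions, we arrive at
$$\lim_{\varepsilon\to0}\Gamma=1+\frac{3B}4+\Big(\frac B2+\frac{3B^2}{16}\Big)y^2 .\tag{14}$$
For the triad (10), $y=1/v_-$. Thus *the coupling is nonzero at every amplitude $0<b<b_c$.*

### 3.3 Other resonances

The nonlinearity generates all the harmonics $\ell=(k_\ell,\mu_\ell)$ in the lattice $\mathbb Ze_1+\mathbb Ze_3$. We call $\ell$ resonant if $\det(M(k_\ell)-e^{i\pi\mu_\ell})=0$.

**Proposition 3.** *For all small $\varepsilon$ outside a countable set, the resonant harmonics are $0,\pm e_1,\pm e_2,\pm e_3$ and at most one further pair $\pm e_4$. If $e_4$ exists, it lies on the branch $\mu=-\mu_+(k)$.*

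*Proof.* First we show that neither of the functions $\mu_\pm$ is linear. Suppose that one of them equals $vk$. By analyticity, $e^{i\pi vk}$ is then an eigenvalue of $M(k)$ for all real $k$. All eigenvalues of $M(0)$ equal 1, and $M(\pi/2)$ is similar to $-M(0)$. Since $0<v<1$, this forces $v=2/\pi$. Then $M(\pi/4)^2$ has the eigenvalue $-1$.

At $k=\pi/4$, the system (8) splits into the Mathieu equations $\ddot y+(2\pm4b\cos2t)y=0$. One of them must have a solution with $y(t+\pi)=-y(t)$. Ince's theorem [17] states that a Mathieu equation with nonconstant coefficient cannot have two independent solutions of this kind. Hence there is an unbounded solution, contrary to Proposition 1.

Now fix $\ell\neq0$. The determinant is analytic in $\varepsilon$, so either it has countably many zeros or it vanishes identically. We discard the zeros of the first kind for all $\ell$.

In the second case, $\mu_\ell$ coincides for small $\varepsilon$ with one of the four functions $\pm\mu_\pm(k_\ell)$. The leading part of $\ell$ then lies on one of the four lines with slopes $\pm v_\pm$. The lattice vectors with this property, for a given line, are the multiples of one primitive vector.

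Suppose that its multiples by $j$ and $j'$, with $|j|\ne|j'|$, were both identically resonant. Then the corresponding branch would satisfy $\mu(jk)/j=\mu(j'k)/j'$ for small $k$. Its Taylor series would be linear, which is impossible. Each line therefore carries at most one pair $\pm\ell$, and three lines are already occupied by $\pm e_1,\pm e_2,\pm e_3$. ∎

The triad directly drives the harmonics $\pm e_i\pm e_j$. By (11), the only ones among them that can have slope $-v_+$ are $\pm(e_1-e_3)$, and this requires
$$v_+^2+v_-^2=6v_+v_-,\qquad\text{that is,}\qquad 1-19B+\tfrac{19}4B^2=0.\tag{15}$$
We call the case $e_4=e_1-e_3$ *exceptional*. It can occur at only one amplitude, for which $B<0.06$.

### 3.4 The leading term of the growing solution

Let $\mathcal H_\ell$ be the space of functions $e^{2i(k_\ell n+\mu_\ell t)}X(\theta)$ with smooth $2\pi$-periodic $X$. For $\ell=0$ we admit only odd harmonics of $\theta$, so that the mean strain and velocity vanish. Let $\mathcal H$ be the algebraic direct sum of these spaces.

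Both $\mathcal N$ and $\mathcal L=\partial_t-A_0$ act in $\mathcal H$. The operator $\mathcal L$ is invertible on each nonresonant $\mathcal H_\ell$. On $\mathcal H_0$ it describes a harmonic oscillator. On the other resonant spaces it has a one-dimensional kernel, since the eigenvalues of $M(k)$ are simple for small $k\neq0$. By Floquet's theorem and Proposition 3,
$$\mathcal H=E\oplus\operatorname{ran}\mathcal L,\qquad E=\ker\mathcal L,\qquad\dim E<\infty.\tag{16}$$
Let $\Pi$ be the corresponding projection onto $E$.

We look for a solution of (3) of the form $W=|t|^{-1}W_1+|t|^{-2}W_2+\dots$ as $t\to-\infty$. The first two orders require
$$W_1\in E,\qquad\mathcal LW_2+W_1=\mathcal N(W_1,W_1).\tag{17}$$

**Proposition 4.** *The system (17) has a real solution in which the wave $e_1$ is present in $W_1$ with nonzero amplitude.*

*Proof.* Let $W^{(j)}$ be the Floquet wave $e_j$. We take
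$$W_1=a_0(\sin\theta,-\cos\theta)+\sum_{j}\big(-ia_jW^{(j)}+\text{c.c.}\big)$$
with real $a_j$. The term $j=4$ is included only in the exceptional case. In this proof $w_1,w_2$ denote the first components of $W_1,W_2$. Eliminating the second components from (17) gives
$$\partial_t^2w_2+2\partial_tw_1=\nabla_+\nabla_-\big[(1+2b\cos\theta)w_2+w_1^2\big].$$
Only the resonant harmonics impose conditions.

At $\ell=0$ the equation is $\partial_t^2w_2+4w_2=-4a_0\cos\theta-4(w_1^2)_{\rm odd}$, where the last term consists of the odd harmonics of $a_0^2\sin^2\theta+2\sum a_j^2|U^{(j)}|^2$. This function is even in $\theta$, because the $U_m^{(j)}$ are real. Its resonant part is therefore a multiple of $\cos\theta$, and we cancel it by the choice of $a_0$.

At $\ell=e_j$, let $V$ and $Y$ be the profiles of $w_2$ and $w_1^2$. The equation reads
$$(LV)_m=a_j(\mu_j+m)U_m^{(j)}/s_m^2+Y_m .$$
Since $L$ is symmetric, it is solvable exactly when $a_j\Omega_j+\langle\overline{U^{(j)}}Y\rangle=0$. The amplitude $a_0$ does not enter, because $\langle|U^{(j)}|^2\sin\theta\rangle=0$. We obtain
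$$\begin{aligned}\Omega_1a_1&=2\Gamma a_2a_3+2\Gamma'a_3a_4,&\Omega_2a_2&=2\Gamma a_1a_3,\\ \Omega_3a_3&=2\Gamma a_1a_2-2\Gamma'a_1a_4,&\Omega_4a_4&=-2\Gamma'a_1a_3 .\end{aligned}$$
In the exceptional case $\Gamma'$ is the coupling of the triad $(e_1,-e_3,-e_4)$. Otherwise the last equation and all terms with $\Gamma'$ are absent. Eliminating $a_2$ and $a_4$, we get
$$4a_3^2\Big(\frac{\Gamma^2}{\Omega_2}-\frac{\Gamma'^2}{\Omega_4}\Big)=\Omega_1,\qquad 4a_1^2\Big(\frac{\Gamma^2}{\Omega_2}+\frac{\Gamma'^2}{\Omega_4}\Big)=\Omega_3 .$$
In the nonexceptional case these equations have a real solution by (12) and (14).

In the exceptional case, (11) and (12) give $\Omega_4>0$ and
$$\Omega_2/\Omega_4\to\frac{3v_+-v_-}{v_++v_-}<3 .$$
It is therefore enough to check that $\Gamma^2>3\Gamma'^2$. From (15) we have $v_-^2<v_+^2/33$, and hence $v_+^2>\frac{33}{34}(1-\frac B2)>0.94$. Also $B/(2v_-^2)=v_+^2/(1-\frac B4)>0.94$. Formula (14) with $y=1/v_-$ gives $\Gamma>1.94$. The same formula with $y=1/v_+$ gives $0<\Gamma'<1.08$. Since $(1.94/1.08)^2>3$, the proof is complete. ∎

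## 4. Loss of stability of the π-mode

### 4.1 Formal series

We continue the expansion in the form $W=\sum_{j\ge1}|t|^{-j}W_j(\tau)$, where $\tau=\ln|t|$ and each $W_j$ is a polynomial in $\tau$ with coefficients in $\mathcal H$. The terms of order $|t|^{-j-1}$ in (3) give
$$\mathcal LW_{j+1}+(j-\partial_\tau)W_j=\sum_{i+i'=j+1}\mathcal N(W_i,W_{i'}).\tag{18}$$
Proposition 4 supplies $W_1$, which is independent of $\tau$, and $(1-\Pi)W_2$.

Let $j\ge2$, and suppose that $W_1,\dots,W_{j-1}$ and $(1-\Pi)W_j$ are known. The projection of (18) onto $E$ has the form
$$\big[j-\partial_\tau-2\Pi\mathcal N(W_1,\cdot)\big]\Pi W_j=\text{a known polynomial in }\tau .$$
This is a finite-dimensional linear system with constant coefficients, so it has a polynomial solution. By (16), the rest of (18) then determines $(1-\Pi)W_{j+1}$. Each step involves finitely many harmonics, so small divisors cause no difficulty.

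Fix an integer $\nu\ge5$, and let $W_a$ be the sum of the first $\nu+1$ terms. Put
$$Z_1=\dot W_a,\qquad R=\dot W_a-A_0W_a-\mathcal N(W_a,W_a).$$
For $t\le-T$, with $T$ sufficiently large depending on $\nu$, we have
$$\|W_a\|+\|Z_1\|\le C/|t|,\qquad\|R\|+\|\dot R\|\le|t|^{-\nu-1}.\tag{19}$$
The constant $C$ is determined by $W_1$ and *does not depend on $\nu$*.

### 4.2 The exact solution

We seek $W=W_a+\widetilde W$. With $A_1=2\mathcal N(W_a,\cdot)$, the correction must satisfy
$$\partial_t\widetilde W=(A_0+A_1)\widetilde W+\mathcal N(\widetilde W,\widetilde W)-R.\tag{20}$$
The propagator $\mathcal G(t,t')$ of $A_0$ grows linearly in time, so $A_1$ is not directly a small perturbation. We remove this difficulty by applying the phase shift to the whole approximate solution.

Let $F(t)\in\mathcal A^2$ be continuous for $t\le-T$, with $|F|_\nu=\sup|t|^\nu\|F(t)\|<\infty$. Define
$$V(t)=\int_{-\infty}^t\mathcal G(t,t')F(t')\,dt',\qquad\psi(t)=\int_{-\infty}^t\chi V^{w}dt',\qquad Y=V-\psi Z_0,$$
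where $V^w$ is the first component of $V$. Superposing the estimates of Proposition 2, we obtain
$$\|Y\|+\|\nabla_+\psi\|+\|\dot\psi\|\le\frac{C|F|_\nu}{\nu-1}|t|^{1-\nu},\qquad\|\psi\|\le C|F|_\nu|t|^{2-\nu}.\tag{21}$$
Put $Z=Z_0+Z_1$ and $\widetilde W=V+\psi Z_1=Y+\psi Z$. Differentiating the definition of $R$ gives
$$\dot Z_1-A_0Z_1-A_1Z=\dot R .$$
Since $\dot V=A_0V+F$, equation (20) is equivalent to
$$F=A_1Y-\dot\psi Z_1+[A_0,\psi]Z_1+[A_1,\psi]Z-\psi\dot R+\mathcal N(\widetilde W,\widetilde W)-R.\tag{22}$$

The commutators with multiplication by $\psi$ involve only $\nabla_\pm\psi$. By (19) and (21), the first four terms on the right form a linear operator in $F$ of norm at most $C'/(\nu-1)$, where $C'$ is independent of $\nu$. We fix $\nu$ so that this norm is below $1/4$.

On the unit ball of $|\cdot|_\nu$, the last three terms and their Lipschitz constants are $O(T^{1-\nu})$, $O(T^{4-\nu})$ and $O(T^{-1})$, respectively. For large $T$, the right-hand side of (22) is therefore a contraction of this ball. Its fixed point gives an exact real solution
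$$W=|t|^{-1}\big(W_1+o(1)\big)\quad\text{in }\mathcal A^2,\qquad t\to-\infty.\tag{23}$$

Suppose that $w_{n+2}\equiv w_n$. By (23), the first component of $W_{1,n+2}-W_{1,n}$ tends to zero as $t\to-\infty$. It is almost periodic in $t$, so it must vanish. This is impossible, because $a_1(e^{4ik_1}-1)\ne0$ and the small numbers $|\mu_j|$ are distinct. Theorem 1 is proved for $b<b_c$.

Now let $b>b_c$, and take $k=\pi/N_0$ with $N_0$ large and even. By Sec. 2.2, the period map of (3) on $N_0$-periodic sequences has a multiplier outside the unit circle. The unstable manifold theorem gives a nonzero solution tending exponentially to zero as $t\to-\infty$. Its means are conserved and therefore vanish. If $w$ had period 2 in $n$, it would satisfy $\ddot w+4w=0$ and could not decay unless $W=0$. This completes the proof of Theorem 1. ∎

### 4.3 Localized perturbations and large $N$

Let $(r^*,p^*)$ be the solution of Theorem 1, and let $W$ be its deviation from (2). Decreasing $t_*$ if necessary, choose $n_*$ and $0<\delta\le1$ such that
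$$|r^*_{n_*+2}(t_*)-r^*_{n_*}(t_*)|\ge4\delta .$$
Given a small $\eta$, choose $t_0\in\pi\mathbb Z$, $t_0<t_*$, with $|t_0|=O(1/\eta)$ and $\sup_n|W_n(t_0)|\le\eta$. Let $L=\lceil3K|t_0|\rceil$, where the constant $K$ is specified below.

We define the perturbation at time $t_0$ as follows.

- On the window $|n-n_*|\le L$ it equals $W(t_0)$.
- On the next $2L+1$ sites it equals minus the average of $W(t_0)$ over the window.
- Elsewhere it is zero.

This perturbation has zero sums and size at most $\eta$. It fits into any chain with $N\ge4L+2$.

Suppose that $d(t)<\delta$ for as long as the resulting solution exists in $[t_0,t_*]$. Then $|r_n|\le b+1$, and the velocities grow at most linearly, so the solution exists on the whole interval. Put
$$\Delta_j(t)=\max_{|n-n_*|\le j}\big(|r_n-r_n^*|+|p_n-p_n^*|\big).$$
These quantities vanish at $t_0$ for $j\le L$. Equations (1) give
$$\Delta_j(t)\le K\int_{t_0}^t\Delta_{j+1}\,dt'\quad(j<L),\qquad\Delta_L\le K|t_0|,$$
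where $K$ depends only on $b$ and $\sup|r^*|$. Iterating, we find
$$\Delta_2(t_*)\le K|t_0|\,\frac{(K|t_0|)^{L-2}}{(L-2)!}.$$
By Stirling's formula the right-hand side tends to zero as $\eta\to0$.

For small $\eta$ we therefore have $|r_{n_*+2}-r_{n_*}|\ge2\delta$ at time $t_*$. This implies $d(t_*)\ge\delta$, a contradiction. The time shift by $t_0\in\pi\mathbb Z$ leaves (2) unchanged, so Theorem 2 follows. ∎

### 4.4 Unstable amplitudes for finite $N$

For a fixed $N$ the wave numbers are discrete, and we tune the amplitude instead. Up to higher orders, (11) shows that at fixed $k_1,k_2$
$$\partial_b(\mu_1+\mu_2+\mu_3)=\varepsilon v_+\,\partial_b\ln(v_+/v_-).$$
This derivative is nonzero, because
$$\Big(\frac{v_+}{v_-}+\frac{v_-}{v_+}\Big)^2=\frac{2}{B-B^2/4}-2 .$$

Choose $b_0\in\mathcal I$ with $v_+/v_-\notin\{3,\,3+2\sqrt2\}$, and fix a small $\varepsilon$ as in Proposition 3. Then $\Gamma$ and all $\Omega_j$ are positive. The harmonics $2e_j$ and $e_i-e_j$, $i\ne j$, are nonresonant and have small nonzero wave numbers. All these conditions are open in $(k_1,k_2,b)$.

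For each large even $N$, move $k_1$ and $k_2$ to the nearest points of $(\pi/N)\mathbb Z$. The implicit function theorem gives $b=b_0+O(1/N)\in\mathcal I$ at which the resonance (10) is exact. The proof of Proposition 4 then yields a solution of (17) which is $N$-periodic in $n$ and has zero means.

Higher harmonics may now be resonant, but this does no harm. Replace $\mathcal H$ by the space of finite sums $\sum e^{i\omega t}X_\omega(t)$, where $\omega$ is real and the $X_\omega$ are smooth $\pi$-periodic functions with values in the $N$-periodic sequences of zero mean. By Proposition 1 the monodromy on these sequences is diagonalizable. Hence (16) holds again, with $\dim E=2N-2$.

The constructions of Secs. 4.1 and 4.2 now apply within the $N$-periodic sequences. They give a solution of the $N$-particle chain which tends to the π-mode as $t\to-\infty$ and does not lie on its orbit. Its means vanish because they are conserved. This proves orbital instability, while linear stability follows from Proposition 1. Theorem 3 is proved. ∎

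## 5. Conclusion

The $N$-independent value $0.303/\alpha$ is the threshold for *exponential* loss of stability of the bush $B[2a]$ in the FPU-α chain. Below it the bush is still unstable in the thermodynamic limit. The cause is a resonance of one fast and two slow Floquet waves, whose coupling (14) is positive throughout the linearly stable range.

For a finite chain, the size of the perturbation needed to produce a fixed deviation is at most $C/N$ per particle. Moreover, the smallest orbitally unstable amplitudes tend to zero as $N\to\infty$.

The single amplitude $b=b_c$, where the speeds $v_+$ and $v_-$ coincide, is not covered by our proof. We have not estimated the dependence of $\delta$ and $C$ on $b$, and we make no claim about the motion after the deviation has reached $\delta$.
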